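# Near-Perfect Phylogeny Is Fixed-Parameter Tractable for Any Number of States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ taxa described by $m$ characters with at most $r$ states each, Near-Perfect Phylogeny asks for a tree with at most $q$ mutations more than a perfect phylogeny would have. The problem is known to be fixed-parameter tractable in $q$ for $r=2$, but the question has been open even for $r=3$. We give a deterministic algorithm with running time $f(q,r)\,(nm)^{O(1)}$. For every fixed $r$, we also obtain running time $2^{O(q)}(nm)^{O(1)}$.

## 1. Introduction

Let $S\subseteq[r]^m$ be a set of $n$ *taxa*. Coordinates are called *characters*, and their values are *states*. A *Hamming tree* is a subtree of the graph on $[r]^m$ that joins vectors differing in exactly one character. The maximum parsimony problem asks for a Hamming tree containing $S$ with the fewest edges.

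For a set $G$ of vectors, write
$$c(G)=\{s(c):s\in G\},\qquad \mathrm{lb}(G)=\sum_c(|c(G)|-1).$$
The optimum equals $\mathrm{lb}(S)+h(S)$ for some $h(S)\ge0$, and $h(S)=0$ means that $S$ has a *perfect phylogeny*. **Near-Perfect Phylogeny** asks whether $h(S)\le q$ and, if so, for a tree with at most $\mathrm{lb}(S)+q$ edges.

### Previous results

- For $q=0$, the problem is NP-complete when $r$ is unbounded [4, 17]. It is solvable in time $O(4^rnm^2)$ [13], improving on [1].
- For $r=2$, it is NP-complete when $q$ is unbounded [9]. It is solvable in time $2^{O(q)}(nm)^{O(1)}$ [3, 16]. There is also a polynomial-time additive $O(q^2)$ approximation [2], and a fixed-parameter algorithm for the directed variant [14].
- For general $r$, the best bound I know is $nm^{O(q)}2^{O(q^2r^2)}$, due to Fernández-Baca and Lagergren [7].

The question of fixed-parameter tractability goes back to [7]. Van Iersel, Jones and Kelk [11] showed that 8-state characters have arbitrarily large minimal obstructions to perfect phylogeny, which defeats the approach used for binary data. Jones et al. [12] pose the question again and note that it is "even open for 3-state characters".

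### New results

**Theorem 1.** Near-Perfect Phylogeny can be solved deterministically in time $f(q,r)\,(nm)^{O(1)}$, where $f$ is computable and the exponent is an absolute constant.

**Theorem 2.** It can also be solved deterministically in time $(2^{qr^3}nm)^{O(2^r)}$. For every fixed $r$, this is $2^{O(q)}(nm)^{O(1)}$.

By the hardness results above, neither parameter can be dropped from Theorem 1 unless P = NP. The function $f$ is large, and we do not optimise it. Theorem 2 shows that maximum parsimony over any fixed alphabet is solvable in polynomial time when $h(S)=O(\log nm)$.

### Approach and credit

We start from the idea of Awasthi, Blum, Morgenstern and Sheffet [2]: *pluck* perfectly evolving pendant pieces until little branching remains, and use the *pattern* of a cut to recover an ancestral vector outside the few bad characters. Their plucking rule fails for nonbinary data. Sections 3 and 4 give multistate versions of both steps and use them to list all clusters of all optimal trees.

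Section 5 runs a dynamic program over these clusters. A subtree may fail to pass up to $q$ shared states to its root, so there seem to be $m^q$ table entries per cluster. An exchange argument in Section 6 shows that a number depending only on $q$ and $r$ suffices.

The use of shared states and character-defined clusters comes from [1, 7, 13]. Lemma 9 uses random separation [5].

## 2. Preliminaries

Assume $q\ge1$ and $r\ge2$. *Bounded* means bounded by a computable function of $q$ and $r$.

A *labelled tree* has a vector at each node. Its *length* is the sum of the Hamming distances along its edges. It can be converted into a Hamming tree that contains its labels and is no longer.

A *region* of a character is a maximal connected set of nodes with the same state. A character is *good*, or *convex*, if each state has at most one region. Otherwise it is *bad*. The *penalty* of a labelled tree is the sum, over characters, of the number of regions minus the number of states used. Equivalently, it is the length minus lb of the label set.

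Passing to a subtree does not increase the penalty. A tree of penalty at most $q$ has at most $q$ bad characters, and they change at most $qr$ times in total.

A region containing no taxon can be *recoloured* with the state of an adjacent region. This shortens the tree without increasing the penalty. By recolouring all states absent from $S$, we turn a tree of penalty $k$ containing $S$ into one of length at most $\mathrm{lb}(S)+k$. In particular, deleting taxa cannot increase $h$.

For $G\subseteq S$, the *shared states* of $c$ are
$$\mathrm{Sh}_c(G)=c(G)\cap c(S\setminus G).$$
Call $G$ a *$c$-set* if $\mathrm{Sh}_c(G)=\emptyset$. There are at most $2^r$ such sets for each $c$.

Besides the perfect phylogeny algorithm [13], we use three standard tools.

- **Helly property.** Pairwise intersecting subtrees of a tree have a common node.
- **Sunflower lemma [6].** There is a computable $s(k,L)$ such that any family of more than $s(k,L)$ sets of size at most $k$ includes $L$ sets whose pairwise intersections all equal one set, the *core*.
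- **Universal sets [15].** In time $2^{O(k)}N^{O(1)}$ one can construct a *$k$-universal* family of subsets of $[N]$. For all disjoint $A,B$ with $|A|+|B|\le k$, some member contains $A$ and avoids $B$.

## 3. Patterns and plucking

### Cells

Let $T$ be a Hamming tree of penalty at most $q$ containing $S$. *Mark* a set of characters that includes all bad ones. Unless stated otherwise, only the bad ones are marked. An edge is marked if its character is.

A *cell* is a component of the graph formed by all vertices of $T$ and the marked edges. It is *trivial* if it has one vertex. A *branch* of a cell $K$ is a component $P$ of $T-K$. It is attached to $K$ by an edge with an unmarked character $c_P$. A branch is *clean* if it contains no marked edge, and *dirty* otherwise. It is *occupied* if it contains a taxon.

The *parts* of $K$ are the sets $S\cap P$ for occupied branches $P$, together with the singletons of $S\cap K$. They partition $S$. Convexity gives two facts.

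**(C1)** An unmarked character $c$ has a single state $x_K(c)$ on $K$. Each of its other states occurs in at most one branch. No vertex of $P$ has state $x_K(c_P)$ in character $c_P$. Thus $S\cap P$ is a $c_P$-set on which $c_P$ takes at most $r-1$ states.

**(C2)** If $P$ is clean and attached at $u$, then all marked characters are constant on $P\cup\{u\}$. This subtree has penalty zero, and $\mathrm{Sh}_c(S\cap P)\subseteq\{u(c)\}$ for every $c$.

### Patterns

Define a list $\mathcal Y(S)$ as follows. Choose characters $c,c'$, a family of disjoint nonempty $c$-sets, and one further $c'$-set. For each character $d$, let $y(d)$ be the least state in the union of $\mathrm{Sh}_d$ over the chosen sets, or $1$ if that union is empty. Put every such $y$ in $\mathcal Y(S)$. The list has size at most $r^{O(r)}m^2$.

**Lemma 3.** Let $P_1,\dots,P_k$ be disjoint nonempty sets, each a $c$-set for some $c$. Let $C$ be a set of characters and $x$ a vector with $\mathrm{Sh}_d(P_i)\subseteq\{x(d)\}$ for all $i$ and all $d\in C$. Then either all $P_i$ are $d$-sets for a single $d\in C$, or some $y\in\mathcal Y(S)$ agrees with $x$ on $C$.

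*Proof.* Assume that $C\neq\emptyset$ and that the first alternative fails. Choose $c\in C$ so that as many $P_i$ as possible are $c$-sets. Take those sets and one more $P_i$. By maximality, for every $d\in C$ one of the chosen sets is not a $d$-set. The union of their shared states is therefore $\{x(d)\}$. ∎

At most $r$ disjoint nonempty sets can be $d$-sets. Applying Lemma 3 to all characters, with (C1) and (C2), gives:

**(C3)** A vertex with more than $r$ occupied clean branches belongs to $\mathcal Y(S)$.

### Vectors that must occur

For a vector $y$ and a set $R$ of characters, let $\Gamma(y,R)$ be the graph on $S$ joining $s,s'$ whenever $s(c)=s'(c)\ne y(c)$ for some $c\in R$. When $R$ contains all characters, its components are the *components of $y$*. Fix an order on $S$. The least taxon of each component is a *leader of $y$*.

For each $c$, at most $r-1$ components of $y$ contain a taxon that differs from $y$ at $c$. By (C2), the taxa of a clean branch attached at $u$ form a union of components of $u$.

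Put $\beta=4qr^2$.

**Lemma 4.** For every Hamming tree $T\supseteq S$ of penalty at most $q$, there is a set $E\subseteq S$ with $|E|\le\beta$ and the following property. If $y\notin T$ has at least $2r$ components, then all leaders of $y$ lie in $E$. In particular, $T$ contains every vector with more than $\beta$ components.

*Proof.* For a cell $K$, partition $S$ into *blocks* of two kinds:

1. for each $u\in K$, the taxa in $\{u\}$ and in the clean branches attached at $u$;
2. for each dirty branch $P$ and state $a$, the taxa $s\in P$ with $s(c_P)=a$.

Call $K$ *relevant* if it is nontrivial or has at least three dirty branches. Any other cell has at most $2r-1$ nonempty blocks. Let $E$ consist of the least taxa of the nonempty blocks of relevant cells.

Let $b\le qr$ be the number of marked edges. Contract all cells and consider the smallest subtree containing the nontrivial ones. A cell outside this subtree has at most one dirty branch. For a cell inside it, the number of dirty branches is its degree in the subtree.

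There are at most $b$ nontrivial cells, and they include all leaves of the subtree. So there are at most $2b$ relevant cells, and all other nodes of the subtree have degree two. The relevant cells therefore have at most $4b$ dirty branches and $3b$ vertices in total. Hence $|E|\le3b+4b(r-1)\le\beta$.

Now let $y\notin T$ have at least $2r$ components. Choose $2r-1$ taxa from different components. For each good $c$, the vertices with state $y(c)$ form a subtree containing at least $r$ of these taxa. By the Helly property, some vertex agrees with $y$ on all good characters. Let $K$ be its cell.

Each block of $K$ lies within one component of $y$. For a block of the first kind, $u\neq y$ differs from $y$ in a bad character, and the whole block has $u$'s state in that character. For the second kind, use (C1). Thus $K$ has at least $2r$ nonempty blocks, so it is relevant. Every leader of $y$ is the least taxon of one of these blocks. ∎

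### Plucking

**Plucking rule.** Suppose that $y\in S$, or that $y\in\mathcal Y(S)$ has at least $\beta+2$ components. If $Q$ is a component of $y$ with $y\notin Q$ and $h(Q\cup\{y\})=0$, delete $Q$ from $S$.

Call $S$ *reduced* if the rule does not apply. Using [13], we can reduce $S$ in time $r^{O(r)}(nm)^{O(1)}$.

**Lemma 5.** The rule preserves the answer. A solution for $S\setminus Q$ can be converted into a solution for $S$.

*Proof.* We have $h(S\setminus Q)\le h(S)$. Conversely, take a Hamming tree containing $S\setminus Q$ with at most $\mathrm{lb}(S\setminus Q)+q$ edges. It contains $y$, either as a taxon or by Lemma 4. Take its union with a perfect phylogeny for $Q\cup\{y\}$.

For each $c$, we have $y(c)\in c(S\setminus Q)$, since either $y$ is a remaining taxon or at least $r$ components remain. Thus $c(S\setminus Q)\cap c(Q\cup\{y\})=\{y(c)\}$, and
$$\mathrm{lb}(S\setminus Q)+\mathrm{lb}(Q\cup\{y\})=\mathrm{lb}(S).$$
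Any spanning tree of the union is a solution for $S$. ∎

Put $\tau=2qr+(2qr+1)(\beta+2)$ and $\nu=2qr^2\tau$.

**Lemma 6.** Let $S$ be reduced, and let $T\supseteq S$ be a Hamming tree of penalty at most $q$ with at most $2q$ characters marked. Every vertex has at most $\beta+1$ occupied clean branches, and a taxon has none. Every cell has at most $\tau$ parts.

*Proof.* By (C2), an occupied clean branch at $u$ contains a component $Q$ of $u$ with $h(Q\cup\{u\})=0$. If $u\in S$, the rule applies. If $u$ has at least $\beta+2$ such branches, it applies by (C3). Finally, at most $2qr$ edges are marked, so a cell has at most $2qr+1$ vertices and $2qr$ dirty branches. ∎

Consequently, any few characters are almost determined by boundedly many others.

**Lemma 7.** Let $S$ be reduced with $h(S)\le q$, and let $B$ be any set of at most $q$ characters. There is a set $A$ of at most $\nu$ characters, disjoint from $B$, with the following property. Agreement on $A$ partitions $S$ into at most $\nu$ classes, and all characters of $B$ are constant on each class with more than $2qr+1$ taxa.

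*Proof.* Take an optimal Hamming tree, and mark $B$ together with the bad characters. All leaves are taxa, so all branches are occupied. Let $A$ consist of the characters $c_P$ for branches $P$ of nontrivial cells. By Lemma 6, $|A|\le2qr\tau$.

Delete all edges whose character is in $A$. This leaves at most $|A|(r-1)+1\le\nu$ components. The characters of $A$ are convex, so two vertices agree on $A$ exactly when they lie in the same component. Each component either is a nontrivial cell, with at most $2qr+1$ vertices, or contains no marked edge. ∎

## 4. Listing the clusters

A *binary tree on $G$* is a rooted tree with leaf set $G$ in which each inner node has two children. The *cluster* $G_v$ of a node $v$ is the set of leaves below it. The *root split* is the unordered pair of clusters of the root's children. The length $\ell(t)$ of a binary tree is the minimum length over labellings of its inner nodes. An *$\mathcal F$-tree* is a binary tree with all clusters in $\mathcal F$.

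Say that a labelled tree, with a leaf for each taxon, *expands* a Hamming tree $T$ if contracting its edges of length zero gives $T$. Every Hamming tree containing $S$ has an expansion of maximum degree three. Restricting that expansion to $S$, suppressing nodes of degree two and rooting gives a binary tree. Hence the shortest binary trees on $S$ have length $\mathrm{lb}(S)+h(S)$.

**Observation 8.** Each edge $e$ of an expansion of $T$ divides $S$ into two unions of parts of one cell of $T$.

*Proof.* Let $v\in T$ be the image of an end of $e$. Each component of $T-v$ lies on one side of $e$. So does each part of the cell containing $v$. ∎

**Lemma 9.** In time $2^{O(rk+q)}r^{O(r)}(nm)^{O(1)}$ we can compute a family $\mathcal F_k$ with the following property. For every Hamming tree $T\supseteq S$ of penalty at most $q$ and every cell $K$ with at most $k$ parts, $\mathcal F_k$ contains all unions of parts of $K$.

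*Proof.* Include all $c$-sets for all $c$. Next, consider each $y\in S\cup\mathcal Y(S)$ and each $R$ in a $(k+q)$-universal family of character sets. If $\Gamma(y,R)$ has at most $rk$ components, include all their unions.

Fix $K$. If all its parts are $d$-sets for one $d$, then so are their unions. Otherwise some $y\in S\cup\mathcal Y(S)$ agrees with $K$ on all good characters: use a taxon in $K$ if there is one, and Lemma 3 if not.

Some $R$ avoids the bad characters and contains $c_P$ for every occupied branch $P$. By (C1), no edge of $\Gamma(y,R)$ joins different parts, and each part consists of at most $r-1$ components. So all unions of parts are included. ∎

**Corollary 10.**

(a) If $S$ is reduced and $h(S)\le q$, then every shortest binary tree on $S$ is an $\mathcal F_\tau$-tree.

(b) Suppose $S$ lies in a Hamming tree of penalty at most $q$ whose cells all have at most $k$ parts. Then some $\mathcal F_k$-tree on $S$ has length at most $\mathrm{lb}(S)+q$.

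*Proof.* For (a), label the tree optimally and subdivide edges until each has length at most one. After contracting edges of length zero, all labels are distinct, since otherwise there would be a Hamming tree containing $S$ with fewer vertices. So the subdivided tree expands an optimal Hamming tree. Apply Lemma 6, Observation 8 and Lemma 9.

For (b), take the binary tree obtained from an expansion. It is an $\mathcal F_k$-tree by Observation 8 and Lemma 9. Recolouring gives the bound on its length. ∎

## 5. The dynamic program

### Fitch sets

For a binary tree $t$ on $G\subseteq S$, let $\ell_c(t)$ be the minimum number of changes of $c$. Let $\Phi_c(t)\subseteq c(G)$ be the set of root states that attain this minimum. We use the following facts [8, 10].

- For a leaf $s$, $\Phi_c=\{s(c)\}$.
- Let $t=(t_1,t_2)$. If $\Phi_c(t_1)$ and $\Phi_c(t_2)$ meet, then $\Phi_c(t)$ is their intersection and $\ell_c(t)=\ell_c(t_1)+\ell_c(t_2)$. Otherwise $\Phi_c(t)$ is their union and the cost is one greater.
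- Any root state in $\Phi_c(t)$ extends to an optimal labelling in which every node has a state from its own set $\Phi_c$. We call this a *Fitch labelling*.

A *demand* on $G$ is a partial vector $p$ with $p(c)\in\mathrm{Sh}_c(G)$ wherever it is defined. Put
$$L(t,p)=\ell(t)+|\{c\in\operatorname{dom}p:\ p(c)\notin\Phi_c(t)\}|.$$
This is the minimum length of $t$ with an extra leaf $*$ attached to its root, where the label of $*$ must extend $p$. It depends on $t$ only through $\ell(t)$ and the *signature* $(\Phi_c(t)\cap\mathrm{Sh}_c(G))_c$.

A character $c$ is *in conflict* at a set $G'$ if $|\mathrm{Sh}_c(G')|\ge2$. Let $\mathrm{Conf}(t)$ be the set of characters in conflict at some cluster of $t$, including $G$. Call $t$ *admissible* if
$$|\mathrm{Conf}(t)|\le q\quad\text{and}\quad\ell(t)\le\mathrm{lb}(G)+q.$$
In an optimal labelling of an admissible tree, the characters of $\mathrm{Conf}(t)$ change at most $qr$ times in total.

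If a binary tree on $S$ has length at most $\mathrm{lb}(S)+q$, then all its rooted subtrees are admissible. Indeed, its Fitch labelling has penalty at most $q$, and a character in conflict at a cluster is bad.

When $\mathrm{Sh}_c(G)$ is a singleton, call its element $a_c$. The *lost* characters of $t$ are
$$X(t)=\{c:\ \mathrm{Sh}_c(G)=\{a_c\}\text{ and }a_c\notin\Phi_c(t)\}.$$
A lost character takes at least two states on $G$.

**Lemma 11.**

(a) Let $t=(t_1,t_2)$ have root split $\{G_1,G_2\}$. If $c\in X(t)$ is in conflict at neither $G_1$ nor $G_2$, then for some $i$ we have $c\in X(t_i)$ and $|c(G_i)|<|c(G)|$.

(b) Every $c\in X(t)$ is in conflict at a cluster of depth less than $r$. In particular, $X(t)\subseteq\mathrm{Conf}(t)$.

(c) Let $c\notin\mathrm{Conf}(t)$. Take a Fitch labelling whose root has state $a_c$, if $a_c$ exists. Then $c$ is convex, and
$$a\in\mathrm{Sh}_c(G_v)\ \Longrightarrow\ v\text{ and its parent, if any, have state }a.\tag{1}$$

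*Proof.* (a) Say $a_c\in c(G_1)$. Then $\mathrm{Sh}_c(G_1)=\{a_c\}$, so $c(G_1)\cap c(G_2)\subseteq\{a_c\}$. As $a_c\notin\Phi_c(t)$, the sets $\Phi_c(t_1)$ and $\Phi_c(t_2)$ are disjoint, and neither contains $a_c$. Thus $c\in X(t_1)$, and any state in $\Phi_c(t_2)$ is absent from $G_1$.

(b) Iterate (a). The number of states starts at no more than $r$, falls at each step, and stays at least two.

(c) By (b), $c$ is lost in no subtree. Two sibling clusters have at most one state in common. If they have one, it is shared and so lies in both Fitch sets. Induction gives $\ell_c(t)=|c(G)|-1$, so $c$ is convex. For (1), the region of $a$ contains a leaf below $v$. It also contains either a leaf not below $v$ or the root. ∎

**Lemma 12.** For $t=(t_1,t_2)$ and a demand $p$, there is a demand $p_1$ on the leaf set $G_1$ of $t_1$ such that every binary tree $t_1'$ on $G_1$ satisfies
$$L((t_1',t_2),p)-L(t,p)\le L(t_1',p_1)-L(t_1,p_1).$$

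*Proof.* Fix $c$. Consider the tree formed by the root, $t_2$ and, if $p(c)$ is defined, the leaf $*$. Let $g(a)$ be its minimum number of $c$-changes when the root has state $a$. Let $I$ be the set of minimisers of $g$. Recolouring shows that $I\subseteq c(S\setminus G_1)$.

The contribution of $c$ to $L((t_1',t_2),p)$ is $\ell_c(t_1')+\min g$, plus one if $\Phi_c(t_1')\cap I=\emptyset$. Choose $p_1(c)\in\Phi_c(t_1)\cap I$ if possible, and leave it undefined otherwise. The inequality then holds character by character. ∎

### Stable trees

Put $\Delta=\nu+qr+2$. A *rearrangement* of a binary tree $t$ with at least two leaves is obtained as follows.

1. Choose a nonempty union $D$ of at most $\Delta$ clusters of depth at most $\Delta$.
2. Attach $*$ to the root. Form the two unrooted restrictions, to $D$ and to the remaining leaves, suppressing nodes of degree two.
3. Subdivide any one edge in each restriction and join the two new nodes. If a restriction is a single node, use that node.
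4. Delete $*$ and root the tree at its neighbour.

There are at most $2^{O(\Delta^2)}n^2$ rearrangements.

A demand is *tight* for $t$ if it selects a state from every nonempty set $\Phi_c(t)\cap\mathrm{Sh}_c(G)$ and is undefined elsewhere. An admissible tree has at most $r^q$ tight demands. Write $p+c$ for $p\cup\{c\mapsto a_c\}$.

Call $t$ *stable* if it has a tight demand $p$ such that
$$L(t',p+c)>\ell(t)\quad\text{for all }c\in X(t)\text{ and all rearrangements }t'.\tag{2}$$
For admissible trees, this can be tested in time $f(q,r)(nm)^{O(1)}$.

### The algorithm

Given a family $\mathcal F$, process its nonempty members $G$ in order of size.

1. If $|G|=1$, the only candidate is the leaf. Otherwise, the candidates are the trees $(t_1,t_2)$ where $t_1,t_2$ are stored trees whose leaf sets partition $G$.
2. Discard inadmissible candidates. In the **filtered** version, also discard unstable ones.
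3. For each signature, store one shortest remaining candidate.

**Lemma 13.**

(a) If some $\mathcal F$-tree on $S$ has length at most $\mathrm{lb}(S)+q$, the unfiltered version stores such a tree.

(b) If $h(S)\le q$ and every shortest binary tree on $S$ is an $\mathcal F$-tree, the filtered version stores a shortest one.

*Proof.* Let $\mathcal K$ be the class of $\mathcal F$-trees in (a), and of all binary trees in (b). Call the shortest trees on $S$ in $\mathcal K$ *targets*. Every rooted subtree of a target is an admissible $\mathcal F$-tree.

A *minimiser* for $(G,p)$ is a tree on $G$ that minimises $L(\cdot,p)$ within $\mathcal K$. Call $(G,p)$ *useful* if minimisers exist and each is a rooted subtree of a target. The pair $(S,\emptyset)$ is useful. We show by induction on $|G|$ that every useful pair has a stored minimiser.

Extend $p$ for as long as this does not increase the minimum. Minimisers for the extension are minimisers for $p$. So we may assume that every proper extension of $p$ has a larger minimum.

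Take a minimiser $t$. If $t=(t_1,t_2)$, apply Lemma 12. It shows that $t_1$ is a minimiser for $(G_1,p_1)$ and that any other minimiser can replace it. Hence $(G_1,p_1)$ is useful, and we may replace $t_1$ by a stored tree. Then do the same for $t_2$. Now $t$ is an admissible candidate for $G\in\mathcal F$.

In case (b), $t$ is also stable. Choose a tight demand $p^\circ$ that agrees with $p$ wherever $p(c)\in\Phi_c(t)$. Suppose $L(t',p^\circ+c)\le\ell(t)$ for some $c\in X(t)$ and some tree $t'$ on $G$. The entries of $p+c$ missing from $p^\circ+c$ are exactly those that $t$ pays for in $L(t,p)$, other than $c$. Therefore
$$L(t',p+c)\le L(t,p)-[c\in\operatorname{dom}p].$$
If $c\in\operatorname{dom}p$, this contradicts the minimality of $t$. Otherwise it contradicts the maximality of $p$.

Thus $t$ survives Step 2. The tree stored for its signature is no longer than $t$, so it is a minimiser. ∎

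## 6. The filtered tables have bounded size

Throughout this section, until the proof of Theorem 1, $S$ is reduced and $h(S)\le q$.

**Lemma 14 (exchange).** There is a bounded number $\Lambda$ with the following property. Let $t_1,\dots,t_\Lambda$ be admissible trees on $G$ with pairwise distinct root splits. Suppose the sets $\mathrm{Conf}(t_j)$ form a sunflower with core $B$, and let $p_j$ be tight for $t_j$. Then for some $j$ there is a rearrangement $t'$ of $t_j$ with
$$L(t',p_j+c)\le\ell(t_j)\quad\text{for every }c\in X(t_j)\setminus B.$$

*Proof.* We pass to subfamilies a fixed number of times. Each time we discard boundedly many trees, use the pigeonhole principle with boundedly many types, or apply the sunflower lemma to sets of bounded size. A suitable computable $\Lambda$ therefore leaves any prescribed bounded number of trees.

Give each $t_j$ a Fitch labelling whose root label extends $p_j$. Lemma 11(c) then applies to every character outside $\mathrm{Conf}(t_j)$. The *$B$-label* of a node is its label restricted to $B$.

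**Step 1: all roots divide one class on which $B$ is constant.** Take $A$ from Lemma 7. Discard the at most $|A|$ trees with $\mathrm{Conf}(t_j)\cap A\ne\emptyset$. A *class* will mean a class of $G$ under agreement on $A$.

The *span* of a class is the smallest connected subgraph containing it. By convexity, all nodes in the span agree with the class on $A$. So the spans of different classes are disjoint, and each root split divides at most one class.

Only boundedly many splits divide no class, or divide just one class of size at most $2qr+1$. Discard the trees with these splits. By pigeonhole, we may assume that all roots divide the same class $M$. By Lemma 7, all taxa of $M$ have the same $B$-label $\delta$.

**Step 2: a common decomposition.** Explore $t_j$ downwards, where *opening* a node reaches its two children. Open the root. Open any other reached node if its cluster meets $M$ and its $B$-label differs from $\delta$. No leaf is opened.

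A reached but unopened node is of one of two kinds.

- Its cluster avoids $M$. Its parent lies in the span of $M$, so the cluster is a union of classes. There are at most $\nu$ such nodes.
- Its cluster meets $M$ and its $B$-label is $\delta$. It is a child of the root, or a character of $B$ changes on the edge above it. There are at most $qr+2$ such nodes.

The explored tree thus has at most $\Delta$ leaves, fewer than $2\Delta$ nodes, and depth less than $\Delta$.

Let $\mathcal C_j$ be the family of clusters of reached nodes. These families are distinct, because the root splits are. Pass to a subfamily in which they form a sunflower with core $\mathcal C$. Discard the at most $2^\nu$ trees for which some member of $\mathcal C_j\setminus\mathcal C$ is a union of classes.

Call the maximal members of $\mathcal C\setminus\{G\}$ *pieces*. They are disjoint, and they are clusters of every remaining tree. Let $D$ be the set of taxa of $G$ that lie in no piece.

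Let $O_j$ be the set of opened nodes whose cluster is not contained in a piece. It is connected, and it contains the root and the parent of every piece. Its nonroot nodes have clusters outside $\mathcal C$.

An *exit* is a child of a node of $O_j$ that is not in $O_j$ and whose cluster is not a piece. An exit is unopened, and its cluster is outside $\mathcal C$, hence not a union of classes. So **every exit has $B$-label $\delta$**. The clusters of the exits partition $D$.

**Step 3: the pieces make consistent demands outside $B$.** Let $c\notin B$. Call a state of $c$ *exposed* if it belongs to $\mathrm{Sh}_c(G)$, or to $\mathrm{Sh}_c(F)$ for some piece $F$.

We have $c\notin\mathrm{Conf}(t_i)$ for all but at most one index $i$. Suppose that, for such an $i$, the character $c$ changes on an edge inside $O_i$. By (1), the cluster below that edge is a $c$-set. It is outside $\mathcal C$, so it belongs to no other $\mathcal C_j$. This can happen for at most $2^r$ indices. Hence:

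> For all but at most $2^r+1$ indices $i$, we have $c\notin\mathrm{Conf}(t_i)$ and $c$ is constant on $O_i$.

Call these indices *regular for $c$*. For a regular index $i$, (1) shows that every exposed state labels a node of $O_i$. So $c$ has at most one exposed state. When it exists, call it $y(c)$. It is the root state in every tree whose index is regular for $c$.

**Step 4: one node meets all these demands.** Fix any remaining index $j$. Let $t^D$ be the labelled tree formed by $O_j$ and the subtrees at its exits, with the $B$-labels on $O_j$ overwritten by $\delta$. Since all exits have $B$-label $\delta$, overwriting creates no new change.

We claim that some node $w$ of $t^D$ has $B$-label $\delta$ and agrees with $y$ wherever $y$ is defined.

Suppose not. Delete the at most $qr$ edges of $t^D$ on which a character of $\mathrm{Conf}(t_j)$ changes. In each resulting component, all characters are convex. A component containing a taxon of $M$ has $B$-label $\delta$ throughout. By the Helly property, there is a set of at most two characters of $\operatorname{dom}y$ such that every node of this component differs from $y$ on one of them.

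Collect these characters in a set $H$. Then $|H|\le2(qr+1)$, and $M\cap D$ is covered by the sets
$$\{s\in G:s(c)=a\},\qquad c\in H,\ a\neq y(c).\tag{3}$$

All but boundedly many indices $i$ are regular for every $c\in H$. For such an $i$, (1) shows that each set in (3) lies on one side of the root split of $t_i$. So does each piece, and so does each class other than $M$.

These boundedly many sets cover $G$ and do not depend on $i$. They allow only boundedly many root splits. This contradicts the distinctness of the root splits and proves the claim.

The same count with $H=\emptyset$ shows that $M\cap D\ne\emptyset$. In particular, an exit exists.

**Step 5: move the pieces and the root to $w$.** Take a second copy of $O_j$, and attach the subtrees of the pieces to it in their original positions. On this copy, keep the original $B$-labels, and give every node the state $w(c)$ for each $c\notin B$.

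Choose an exit $v$ with parent $u$. Join the second copy of $u$ to the node $w$ of $t^D$. Root the resulting tree at the second copy of the root. We compare its length with $\ell(t_j)$, one character at a time.

*Let $c\in B$.* In $t^D$, no edge incident with $O_j$ has a change of $c$. The new edge costs the same as $uv$ did, since $v$ and $w$ both have $B$-label $\delta$. The remaining edges correspond to distinct edges of $t_j$ other than $uv$, with the same costs. So the total does not increase.

*Let $c\notin B$.* The second copy of $O_j$ and the new edge have no changes. The edges in $t^D$ and inside the pieces keep their costs. The edge above a piece $F$ can become more expensive, by one, only if its two ends originally had a common state $\gamma_F\ne w(c)$.

In that case $\gamma_F\in c(F)$, because we use a Fitch labelling. It is not exposed, so it occurs in no taxon outside $F$. The states $\gamma_F$ are therefore distinct. Each labels a node of $t^D$, namely the old parent of $F$, but labels neither $w$ nor any taxon of $t^D$.

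Remove these states from $t^D$ one at a time by recolouring. The affected regions lie within $t^D$, because the only edge leaving $t^D$ is at $w$. Each removal saves at least one change, which pays for all the increases.

The resulting tree has length at most $\ell(t_j)$. Its root has the old root's $B$-label. Every character in conflict at $G$ lies in $B$. For each $c\notin B$ with a shared state at $G$, the new root has state $w(c)=y(c)=a_c$. So the root label extends $p_j+c$ for every $c\in X(t_j)\setminus B$.

Attach $*$ to the root with the same label, restrict to $G\cup\{*\}$, and suppress nodes of degree two. Resolve any node of degree four by an edge of length zero. These operations do not increase the length. The result joins the restrictions of $t_j$ (with $*$ attached) to $D$ and to $(G\setminus D)\cup\{*\}$ by one edge. Since $D$ is the union of the exit clusters, it gives the required rearrangement. ∎

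**Lemma 15.** The filtered algorithm stores boundedly many trees for each $G$.

*Proof.* Let $Z_k(G)$ be the set of characters $c$ with $|c(G)|\le k$ that are lost in some stored tree on $G$. Define
$$z_1=0,\qquad z_k=q\cdot s\bigl(q,\ \Lambda(2z_{k-1}+1)+q\bigr).$$
We prove by induction on $k$ that $|Z_k(G)|\le z_k$ for all $G$. The case $k=1$ is immediate.

Suppose $|Z_k(G)|>z_k$. For each $c\in Z_k(G)$, choose a stored tree on $G$ that loses it. By Lemma 11(b), its conflict set contains $c$, so each conflict set is chosen at most $q$ times.

Apply the sunflower lemma, and discard the at most $q$ chosen characters that lie in the core $B$. We obtain $\Lambda(2z_{k-1}+1)$ stored trees $t_j$ whose conflict sets form a sunflower, with distinct characters $c_j\in X(t_j)\setminus B$.

Suppose two or more of these trees have the same root split $\{G_1,G_2\}$. Every character in conflict at $G_1$ or $G_2$ then lies in $B$. The two subtrees of a stored tree are stored. So by Lemma 11(a), the corresponding characters $c_j$ lie in $Z_{k-1}(G_1)\cup Z_{k-1}(G_2)$.

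Each root split therefore occurs at most $2z_{k-1}+1$ times, and some $\Lambda$ of the trees have distinct root splits. Apply Lemma 14 to them, with the tight demands that witness their stability. Its conclusion for $c=c_j$ contradicts (2). This completes the induction.

The signature of a stored tree $t$ is determined by $X(t)$ and by the entries for the at most $q$ characters in conflict at $G$. The set $X(t)$ is a subset of $Z_r(G)$ of size at most $q$. Hence at most $(z_r+1)^q2^{qr}$ trees are stored for $G$. ∎

**Proof of Theorem 1.** Reduce $S$, compute $\mathcal F_\tau$, and run the filtered algorithm. Answer no if a table exceeds the bound in Lemma 15, or if no tree is stored for the whole reduced set. Otherwise that stored tree is admissible, and Lemma 5 converts it into a solution for the original input.

If $h(S)\le q$, then Lemma 15, Corollary 10(a) and Lemma 13(b) show that the algorithm does not answer no.

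Reduction, construction of $\mathcal F_\tau$ and each stability test take time $f(q,r)(nm)^{O(1)}$. The total number of candidates is at most $|\mathcal F_\tau|^2$ times a bounded factor. ∎

## 7. Single-exponential dependence on $q$

We now use the unfiltered algorithm. By Lemma 11(b), the signature entry of $c$ equals $\mathrm{Sh}_c(G)$ unless $c$ is in conflict at a cluster of depth less than $r$. There are fewer than $2^r$ such clusters, and at most $q$ characters are in conflict at them. Each table therefore has at most
$$(|\mathcal F|+1)^{2^r}\,2^{qr}\tag{4}$$
entries.

It remains to replace $\tau$, which is quadratic in $q$, by a bound linear in $q$. We do this by guessing some ancestral vectors before plucking.

**Proof of Theorem 2.** For each $U$ in a $(\beta+2qr)$-universal family of subsets of $S$, form
$$S_U=S\cup\{y\in\mathcal Y(S):\ y\text{ has at least }2r\text{ components and a leader in }U\}.$$
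Reduce $S_U$ to a set $S^*$. Run the unfiltered algorithm on $S^*$ with its family $\mathcal F_{8qr^2}$. Any solution gives a solution for $S_U$ by Lemma 5, and then one for $S$ by recolouring. Lemma 9 and (4) give the stated running time.

Suppose $h(S)\le q$. We show that some $U$ succeeds. Let $T$ be an optimal Hamming tree for $S$, and let $E$ be given by Lemma 4. Every branch in $T$ contains a taxon of $S$.

Call a vertex $u$ *needed* if it lies in a nontrivial cell and has at least $2r$ clean branches, one of which avoids $E$. There are at most $2qr$ needed vertices. Each lies in $\mathcal Y(S)$ by (C3), has at least $2r$ components, and has a leader outside $E$.

Choose $U$ to avoid $E$ and to contain one such leader for each needed vertex. Then $S_U$ contains all needed vertices. By Lemma 4, $S_U\subseteq T$, and hence $S^*\subseteq T$. From now on, occupied branches and parts refer to $S^*$.

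We claim that a needed vertex $u$ has at most $r-1$ occupied clean branches. If $u\in S^*$, it has none by Lemma 6.

Otherwise $u$ was deleted in a component of some $y\ne u$. Choose $c$ with $u(c)\ne y(c)$. All taxa then present with state $u(c)$ were in that component, so none remains in $S^*$. Every occupied clean branch at $u$ therefore contains another state of $c$. If $c$ is bad, this is impossible by (C2). If $c$ is good, it holds for at most $r-1$ branches by (C1). This proves the claim.

In a nontrivial cell, at most $\beta$ branches meet $E$. Apart from these, each vertex has at most $2r-1$ occupied clean branches, whether or not it is needed. In a trivial cell, there are at most $\beta+1$ occupied clean branches by Lemma 6.

Every cell has at most $qr$ dirty branches and $qr+1$ vertices. Its number of parts is therefore at most
$$qr+2r(qr+1)+\beta+1\le8qr^2.$$
By Corollary 10(b) and Lemma 13(a), the run for $U$ finds a solution. ∎
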